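# How Underestimating Demands Helps Geometric Multicover and Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In geometric set multicover we are given points with integer demands and a family of regions. We seek a smallest subfamily that covers every point at least as often as it demands. For unit demands, local search gives a PTAS for disks and pseudodisks. For arbitrary demands, the best known ratio has been $2+\varepsilon$, even for disks. We close this gap with a randomized polynomial time $(1+\varepsilon)$-approximation algorithm for arbitrary demands. It handles both covering and hitting, for non-piercing regions in the plane and for halfspaces in $\mathbb R^3$. More generally, it works in every hypergraph whose vertex subsets have supports excluding a fixed minor. Following an idea of Höhn, Mestre and Wiese for unsplittable flow covering, we first meet a slight underestimate of the demands and then complete the solution with few extra elements. The same approach gives a randomized PTAS for the corresponding packing problems with arbitrary capacities.

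## 1 Introduction

In many covering tasks one server per client is not enough. A location may have to be watched by several sensors, and the required number may differ from place to place. This is modeled by the *multicover* problem. Its input is a hypergraph $H=(V,E)$ with $n$ vertices and an integer demand $d_e\le|e|$ for each edge $e$. We seek a smallest set $S\subseteq V$ with $|S\cap e|\ge d_e$ for all $e\in E$.

In *geometric set multicover* the vertices are regions, and each input point defines the edge of all regions containing it. Exchanging the roles of points and regions gives *multi-hitting set*. In the *packing* problem each edge has an integer capacity $c_e\ge0$ instead, and we seek a largest $S$ with $|S\cap e|\le c_e$ for all $e$.

The case of unit demands is well understood. It is NP-hard for disks, and local search yields a polynomial time approximation scheme (PTAS) for disks, pseudodisks and all non-piercing regions [2, 20, 21]. Arbitrary demands have proved harder. Chekuri, Clarkson and Har-Peled [6] obtained constant factors. Raman and Ray [22] reached $2+\varepsilon$ for non-piercing regions. To our knowledge this is the best ratio known, and the existence of a PTAS has been open even for disks.

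**Our Contribution.** We give a PTAS for multicover with arbitrary demands (Section 2) and for packing with arbitrary capacities (Section 3). Both apply to non-piercing regions, to halfspaces in $\mathbb R^3$, and to balls in minor-free graphs (Section 4). The algorithms are randomized, but they always return a feasible solution of the stated quality. Their expected running time is polynomial, with exponent $2^{\mathrm{poly}(1/\varepsilon)}$. As in [22], the objective is the cardinality of the solution.

Our starting point is the quasi-PTAS of Höhn, Mestre and Wiese [15] for covering a demand profile on a path. They enumerate the tasks that the optimum takes from a group if there are few. If there are many, they cover only a lower estimate of the group's profile and add a few longest unused tasks. On every edge of the path, either these fill the gap or all tasks of the group have been taken.

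We use both ideas. The distinction between few and many gives us valid inequalities for an LP. For the completion step, there are no "longest" regions in the plane, so we let the LP solution supply the extra elements. We take all vertices whose value is close to 1. On every edge that is still short later on, the unused vertices then carry a constant fraction of the residual demand. Hence it suffices to meet a $(1-\gamma)$-fraction of each residual demand, for a small constant $\gamma$.

Meeting this underestimate is the main difficulty, because demands occur at all scales. Suppose we cut the instance into pieces of constant size and round them independently. Edges much smaller than a piece can be handled exactly, and edges much larger than a piece enjoy concentration. The edges in between get neither, whatever piece size we choose.

We therefore round first to $m$ solutions rather than one. We then merge them gradually, over many nested scales. At each scale only two of the $m$ solutions are modified, so the edges that are critical at this scale lose only a $2/m$ fraction of their demand. Every edge is critical at only one scale.

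**Related Work.** The local search schemes go back to Mustafa and Ray [20] and to Chan and Har-Peled [5]. The factor $2+\varepsilon$ of [22] also holds for multi-hitting set with pseudodisks, and Dalal et al. [10] extended this to non-piercing regions. Bansal and Pruhs [1] gave constant factors for weighted multicover via quasi-uniform sampling [4, 23].

For packing with arbitrary capacities, Ene, Har-Peled and Raichel [11] gave a constant factor for pseudodisks, also with weights. Basu Roy et al. [2] gave a PTAS when the capacities are bounded by a constant. We know of no earlier PTAS for arbitrary capacities.

Several of our tools have earlier sources. Fixing large variables and then either rounding or cutting follows Carr et al. [3]. Our pieces are divisions in the style of Frederickson [12]. They rest on a Clarkson–Shor bound [8] and on a separator theorem of Korhonen and Lokshtanov [16], which extends work of Lee [17]. Separators for shallow arrangements were used in [2]. Our sampling step is a block version of Varadarajan's repeated halving [23]. The merging step is related to swap rounding [7], and on a single vertex it is Moran's process [19].

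## 2 PTAS for Multicover

A *support* of a set $U\subseteq V$ is a graph on $U$ in which every non-empty set $e\cap U$, $e\in E$, induces a connected subgraph. We call $H$ *$t$-supported* if every $U\subseteq V$ has a support without a $K_t$ minor. Throughout, $t\ge3$ is fixed and $H$ is $t$-supported. Hidden constants, and the positive integers $C_0,C_1,\lambda_0$ below, depend only on $t$. Our algorithms need only the list of edges and never compute a support. "Efficiently" means in expected polynomial time.

Being $t$-supported is preserved by deleting vertices or edges and by adding singleton edges. It is also preserved by replacing a vertex with several *clones* that lie in the same edges: in a support, attach all further clones as leaves to one of them.

For a vector $x$ we write $x(A):=\sum_{v\in A}x_v$ and $\|x\|:=x(V)$. The *average* of a list of sets is the average of their incidence vectors.

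The algorithm takes a fractional solution and cuts it into pieces of constant mass. On each piece it finds either a violated inequality or a list of local solutions. From the lists it samples $m$ global solutions. It merges these into one set that nearly meets all demands, and finally completes this set. We first state the tools. Their proofs are in Appendix A.

### 2.1 Pieces and Sampling

It is essential that the pieces are only linearly larger than the edges they have to contain.

**Lemma 1.** *Let $K\ge2$ and $0<\eta\le1$. We can efficiently compute sets $V_1,\dots,V_q\subseteq V$, called pieces, such that $|V_j|\le C_0K/\eta^2$ for all $j$, $\sum_j|V_j|\le(1+\eta)n$, and every vertex and every edge of size at most $K$ lies in some piece.*

Cloning gives a fractional version.

**Lemma 2.** *Let $K\ge1$, $0<\delta\le1$ and $x\in[0,1]^V$ with $\|x\|\ge1$. We can efficiently compute pieces $V_1,\dots,V_q$ such that $x(V_j)\le2C_0K/\delta^2$ for all $j$, $\sum_jx(V_j)\le(1+\delta)^2\|x\|$, and every vertex and every edge with $x(e)\le K$ lies in some piece.*

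When we round in independent blocks, some large edges will deviate from their expectation. Together, however, these edges contain few vertices.

**Lemma 3.** *Let $k\ge1$ and $\lambda\ge\lambda_0$. Let $V$ be partitioned into blocks of size at most $k$, and let $Y\in[0,1]^V$ be a random vector whose restrictions to the blocks are independent. Call an edge $e$ bad if*
$$|e|\ge\lambda k\quad\text{and}\quad|Y(e)-\mathbb E\,Y(e)|>k^{1/3}|e|^{2/3}.$$
*Then the union of all bad edges has expected size at most $n/\lambda^2$.*

This lets us shorten long lists of local solutions to length $m$. Note that $m$ depends on the ratio $\rho$ below, but not on $K$.

**Lemma 4.** *Let $K,\rho\ge1$ and $0<\gamma\le\frac12$. Let $m\ge C_1\rho^2/\gamma^3$ and $s\ge0$ be integers, and let $N=2^sm$. Suppose we are given disjoint groups of vertices, each with a list of $N$ of its subsets, all of size at most $\rho K$. Let $y\in[0,1]^V$ be the sum of the averages of the lists.*

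*We can efficiently select $m$ entries of every list, each entry with probability $m/N$, and a random set $X$ with $\mathbb E|X|\le\gamma\|y\|$, such that the following always holds. If $y'$ is the sum of the averages of the shortened lists, then for every edge $e$:*

*(a) if $y(e)\ge K$, then $\max\{y'(e),|X\cap e|\}\ge(1-\gamma)y(e)$;*

*(b) $y'(e\setminus X)\le(1+\gamma)\max\{y(e),K\}$.*

A special case is a constant-factor rounding of the kind known from [1, 6]. We will use it for completing solutions.

**Lemma 5.** *Given $y\in[0,\frac12]^V$, we can efficiently compute a random set $R$ with $\mathbb E|R|=O(\|y\|)$ such that always $|R\cap e|\ge y(e)$ for every edge with $y(e)\ge1$.*

### 2.2 Merging Solutions

Next we turn $m$ sets into one set of about their average size. On every edge it should be almost as good as the worst of the $m$ sets. On very large edges it should be almost as good as their average.

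We build $T$ nested partitions into cells whose sizes grow geometrically, and process them from coarse to fine. At each level we draw two of the $m$ sets, the same two for all cells. Each cell then tosses its own coin to decide which of the two overwrites the other inside the cell.

An edge passes through three phases.

- As long as it lies in one cell, each of the $m$ sets looks on it like one of the original sets.
- Then comes one critical level, which can spoil only two sets.
- Afterwards the cells are tiny compared to the edge, and Lemma 3 keeps the average almost unchanged.

For large $T$, the $m$ sets finally agree on almost all vertices.

**Lemma 6.** *Let $0<\gamma\le\frac12$ and let $m\ge2/\gamma$ be an integer. There is an integer $K^*=K^*(m,\gamma)\le2^{\mathrm{poly}(m)}$ with the following property. Given $Z_1,\dots,Z_m\subseteq V$ with average $z$, we can efficiently compute random sets $S^-\subseteq S^+\subseteq\bigcup_aZ_a$ with*
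$$\mathbb E|S^+|\le(1+O(\gamma))\|z\|\quad\text{and}\quad\mathbb E|S^-|\ge(1-O(\gamma))\|z\|,$$
*such that always, for every edge $e$:*

*(a) $|S^+\cap e|\ge(1-2\gamma)\min_a|Z_a\cap e|$ and $|S^-\cap e|\le(1+2\gamma)\max_a|Z_a\cap e|$;*

*(b) if $z(e)\ge K^*$, then $|S^+\cap e|\ge(1-2\gamma)z(e)$ and $|S^-\cap e|\le(1+2\gamma)z(e)$.*

### 2.3 Formal Description of the Algorithm

Let $0<\varepsilon<1$. Choose a sufficiently small $\delta=\Theta(\varepsilon)$ such that $1/\delta\ge6$ is an integer. We define, in this order,
$$\gamma:=\delta^2,\quad\rho:=\frac{6C_0}{\delta^3},\quad m:=\frac{C_1\rho^2}{\gamma^3},\quad K:=mK^*(m,\gamma),\quad k:=\frac{2C_0K}{\delta^2},\quad M:=\frac k\delta.$$
Observe that $3M=\rho K$.

Suppose we are given $x\in[0,1]^V$ with $x(e)\ge d_e$ for all $e$. We will find either a multicover of size at most $(1+\varepsilon)\|x\|$ or a *cut*. A cut is a linear inequality that is violated by $x$ and satisfied by all integral solutions.

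**Fixing large variables.** We select $F:=\{v:x_v>1-\delta\}$, so $|F|\le x(F)/(1-\delta)$. We delete $F$ from $H$, give each edge the residual demand $r_e:=d_e-|e\cap F|$, and drop the edges with $r_e\le0$. If no edge remains, we are done.

Otherwise, we let $H$ and $x$ denote the residual hypergraph and vector. Then $x_v\le1-\delta$ for all $v$, and $x(e)\ge r_e\ge1$ for all $e$. In particular $\|x\|\ge1$. For every solution $Z$ of the original instance, $Z\setminus F$ meets the residual demands. Hence a cut for the residual instance is a cut for the original one.

**Local solutions.** Call an edge *shallow* if $x(e)\le K$ and *deep* otherwise. Lemma 2 gives pieces with $x(V_j)\le k$ that contain all shallow edges. For each vertex we fix one piece containing it as its *home*.

A *configuration* of $V_j$ is a set $A\subseteq V_j$ with $|A|\le M$ that meets the demands of all shallow edges contained in $V_j$. We enumerate all configurations. On $V_j$, an integral solution either is a configuration or has more than $M$ vertices. Since $x(V_j)\le\delta M$, a convex combination of solutions that equals $x$ can put weight at most $\delta$ on the second case. This observation leads to the next lemma.

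**Lemma 7.** *In polynomial time we can find either a cut, or a number $N=2^sm$ and for each piece $V_j$ a list of $N$ subsets of $V_j$, such that:*

*(i) each entry has size at most $3M$ and meets the demands of all shallow edges contained in $V_j$;*

*(ii) each vertex $v$ occurs in at least $Nx_v$ entries of the list of its home;*

*(iii) the total size of all entries of all lists is at most $(1+O(\delta))N\|x\|$.*

**Meeting an underestimate.** Suppose we obtain the lists. We apply Lemma 4, where a group consists of the vertices with a common home and each list is restricted to its group. Then $y\ge x$ by (ii), and $\|y\|=O(\|x\|)$ by (iii).

For $a=1,\dots,m$, let $Z_a$ be the union of $X$ and the $a$-th selected entry of every list. Here we use the full entries rather than their restrictions. The average $z$ of $Z_1,\dots,Z_m$ satisfies $\mathbb E\|z\|\le(1+O(\delta))\|x\|$.

By (i), every $Z_a$ meets all shallow demands. For a deep edge $e$, Lemma 4(a) gives
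$$z(e)\ge\max\{y'(e),|X\cap e|\}\ge(1-\gamma)x(e)\ge K/2\ge K^*.$$
Let $S:=S^+$ be the set from Lemma 6. Using part (a) for shallow edges and part (b) for deep edges, we get
$$|S\cap e|\ge(1-3\gamma)r_e\quad\text{for all }e,\qquad\mathbb E|S|\le(1+O(\delta))\|x\|.\tag{1}$$

**Completing the solution.** Consider an edge with $|S\cap e|<r_e$. No variable exceeds $1-\delta$, so
$$x(e\setminus S)\ge r_e-(1-\delta)|S\cap e|\ge\delta r_e.$$
Together with (1), this gives
$$1\le r_e-|S\cap e|\le3\delta^2r_e\le3\delta\,x(e\setminus S).$$
We apply Lemma 5 to the vector $3\delta x$ in the hypergraph restricted to $V\setminus S$. The resulting set $R$ is disjoint from $S$, closes all gaps, and has expected size $O(\delta)\|x\|$.

Thus $F\cup S\cup R$ is a multicover. In terms of the original vector $x$, its expected size is at most $(1+O(\delta))\|x\|\le(1+\varepsilon/2)\|x\|$. By Markov's inequality, $O(1/\varepsilon)$ expected repetitions yield size at most $(1+\varepsilon)\|x\|$.

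**Finding the fractional solution.** Let $P_B$ be the convex hull of the incidence vectors of all multicovers of size at most $B$. Given a separation oracle for a $0/1$-polytope, the ellipsoid method finds a point accepted by the oracle or proves the polytope empty, in oracle-polynomial time [13].

We run it on $P_B$ for $B=0,1,\dots,n$. For a query $x$ we first check $x\in[0,1]^V$, the demand constraints, and $\|x\|\le B$. If these hold, we run the procedure above. If it returns a cut, we pass the cut on. If it returns a multicover, we stop and output it.

We never accept a query, and all our answers are valid for $P_B$. So a run that ends without output proves $P_B=\emptyset$. Hence we stop at some $B\le\mathrm{OPT}$, with a multicover of size at most $(1+\varepsilon)B$.

**Theorem 1.** *For all fixed $t$ and $\varepsilon>0$, there is an algorithm with expected polynomial running time that computes a $(1+\varepsilon)$-approximation for multicover with arbitrary demands in $t$-supported hypergraphs.*

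## 3 Packing under Arbitrary Capacities

For packing we proceed in the opposite direction. We first respect a slight overestimate of the capacities and then remove few vertices. The parameters are those of Section 2.3.

We delete all vertices that lie in an edge of capacity 0, so every singleton is feasible. We may assume that some vertex remains. Let $x\in[0,1]^V$ satisfy $\|x\|\ge1$ and $x(e)\le c_e$ for all $e$. No variables are fixed this time. Shallow edges, deep edges, pieces and cuts are defined as before.

A packing may use many vertices of a piece, but then it splits into packings of size at most $M$. This gives the following analogue of Lemma 7, proved in Appendix B.

**Lemma 8.** *In polynomial time we can find either a cut, or a number $N=2^sm$ and for each piece $V_j$ a list of $N$ subsets of $V_j$, such that:*

*(i) each entry has size at most $M$, respects the capacities of all shallow edges contained in $V_j$, and is disjoint from all other pieces;*

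*(ii) the sum $y$ of the averages of the lists satisfies $y\le x$ and $\|y\|\ge(1-O(\delta))\|x\|$.*

We apply Lemma 4 to these lists, which live on disjoint groups by (i). Let $Z_a$ be the union of the $a$-th selected entries, with $X$ removed, and let $z$ be the average of $Z_1,\dots,Z_m$. Then $\mathbb E\|z\|\ge(1-O(\delta))\|x\|$. By (i), every $Z_a$ respects all shallow capacities. For a deep edge, Lemma 4(b) gives
$$z(e)=y'(e\setminus X)\le(1+\gamma)x(e)\le(1+\gamma)c_e.$$

Let $S:=S^-$ be the set from Lemma 6. We claim that $|S\cap e|\le(1+4\gamma)c_e$ for all $e$.

- For shallow edges this follows from Lemma 6(a).
- For deep edges with $z(e)\ge K^*$ it follows from Lemma 6(b).
- For the other deep edges, $S\subseteq\bigcup_aZ_a$ gives $|S\cap e|\le mz(e)<K<c_e$.

Consequently, every overloaded edge satisfies $1\le|S\cap e|-c_e\le4\gamma|S\cap e|$. We apply Lemma 5 to the hypergraph restricted to $S$ and the constant vector $4\gamma$. Removing the resulting set from $S$ leaves a feasible packing of expected size at least $(1-O(\delta))\|x\|\ge(1-\varepsilon/2)\|x\|$. Its size never exceeds $n$, so $O(n/\varepsilon)$ expected repetitions yield size at least $(1-\varepsilon)\|x\|$.

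Finally, we run the ellipsoid method as before on the convex hull of the packings of size at least $B$, for $B=n,n-1,\dots,1$. We stop at some $B\ge\mathrm{OPT}$.

**Theorem 2.** *For all fixed $t$ and $\varepsilon>0$, there is an algorithm with expected polynomial running time that computes a packing of size at least $(1-\varepsilon)\mathrm{OPT}$, for arbitrary capacities, in $t$-supported hypergraphs.*

## 4 Geometric Hypergraphs

It remains to check that the hypergraphs of interest are $t$-supported. As in [21], a *region* is a compact connected subset of the plane bounded by finitely many disjoint Jordan curves, and regions are assumed to be in general position. A family of regions is *non-piercing* if $A\setminus B$ is connected for all members $A,B$. Examples are disks, pseudodisks, axis-parallel squares and homothets of a convex body.

Raman and Ray [21] proved the following. Let $\mathcal A$ and $\mathcal B$ be finite non-piercing families, either of which may consist of points. Then the hypergraph on $\mathcal A$ with edges $\{A\in\mathcal A:A\cap B\ne\emptyset\}$, $B\in\mathcal B$, has a planar support. Subfamilies of $\mathcal A$ are again non-piercing, so this hypergraph is 5-supported.

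Two more classes follow by adapting constructions from [20] and [9]. The proofs are in Appendix C.

**Lemma 9.** *(a) The hypergraphs defined by points and halfspaces in $\mathbb R^3$ are 7-supported, whichever of the two are the vertices.*

*(b) Let $G$ be a connected $K_t$-minor-free graph with positive edge lengths, and let $V\subseteq V(G)$. Every hypergraph on $V$ whose edges have the form $\{v\in V:\mathrm{dist}(c,v)\le r\}$, with $c\in V(G)$ and $r\ge0$, is $t$-supported.*

Theorems 1 and 2 now give our main result.

**Theorem 3.** *Multicover with arbitrary demands and packing with arbitrary capacities admit a randomized PTAS in each of the following settings:*

1. *we select non-piercing regions, or halfspaces in $\mathbb R^3$, and points carry the demands or capacities;*
2. *we select points, and non-piercing regions or halfspaces in $\mathbb R^3$ carry them;*
3. *we select from one non-piercing family, and each member of another bounds the number of selected regions that intersect it;*
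4. *we select vertices of a graph excluding a fixed minor, and balls of arbitrary radii carry the demands or capacities.*

# Appendix

## A Omitted proofs from Section 2

Besides Hoeffding's inequality, we use three published results.

- **Mader [18].** A $K_t$-minor-free graph on $s$ vertices has $O(s)$ edges.
- **Korhonen and Lokshtanov [16].** Fix a graph $J$. Let $G$ have $s$ vertices, $\mu$ edges, and no induced minor $J$. Then $V(G)$ has a partition $W_0,W_1,W_2$ with $|W_0|=O_J(\sqrt\mu)$, $|W_1|,|W_2|\le2s/3$, and no edge between $W_1$ and $W_2$. It can be found in randomized polynomial time. (The output can be checked, so we repeat until we succeed.)
- **Haussler [14].** Let $0<\Delta\le s$. Consider a family of subsets of an $s$-element set with VC-dimension at most $t$. If all pairwise symmetric differences have size more than $\Delta$, the family has $O((s/\Delta)^t)$ members.

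Let $G_K$ be the graph on $V$ in which two vertices are adjacent if they lie in a common edge of $H$ of size at most $K$. We call such an edge a *witness*.

**Proof of Lemma 1.** We establish two properties of $G_K$ and then separate recursively.

*Claim 1: $G_K[U]$ has $O(K|U|)$ edges for every $U\subseteq V$.*

Let $R$ contain each vertex of $U$ independently with probability $1/K$. Let $u,v\in U$ be adjacent with witness $e$. We have $e\cap R=\{u,v\}$ with probability at least $K^{-2}(1-1/K)^{K-2}\ge1/(3K^2)$. In this case $uv$ belongs to every support of $R$. Some support of $R$ has $O(|R|)$ edges, and $\mathbb E|R|=|U|/K$. The claim follows.

*Claim 2: $G_K$ does not contain, as an induced minor, the graph obtained from $K_t$ by subdividing every edge twice.*

Suppose it does. Then there are disjoint connected sets $A_i$ and $B_{ij}$, for $i\ne j$ in $\{1,\dots,t\}$, whose only mutual adjacencies are those along the paths $A_i,B_{ij},B_{ji},A_j$. Let $U$ be their union and let $\Gamma$ be any support of $U$.

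If $u,v\in U$ are adjacent in $G_K$ with witness $e$, then $\Gamma$ has a $u$–$v$ path inside $e\cap U$. Since $e$ is a clique of $G_K$, this path lies in the closed $G_K$-neighborhood of $u$, and also in that of $v$.

The sets $A_i^+:=A_i\cup\bigcup_jB_{ij}$ are pairwise disjoint. Applying the observation to the edges of $G_K[A_i]$ shows that $A_i$ lies in a single component $D_i$ of $\Gamma[A_i^+]$.

For $i<j$, take a path of $G_K$ from $A_i$ to $A_j$ with all inner vertices in $B_{ij}\cup B_{ji}$. Each of its edges has an endpoint in $B_{ij}\cup B_{ji}$. So $\Gamma$ has a walk from $A_i$ to $A_j$ inside $A_i\cup B_{ij}\cup B_{ji}\cup A_j$. This walk contains a path from $D_i$ to $D_j$ whose inner vertices lie in $(B_{ij}\cup B_{ji})\setminus(D_i\cup D_j)$.

The interiors of these paths are pairwise disjoint and avoid all sets $D_l$. Hence every support of $U$ has a $K_t$ minor, a contradiction.

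*The recursion.* By the claims and [16], there is a constant $C$ such that every set $W$ of $s$ vertices has a partition as above, in $G_K[W]$, with $|W_0|\le C\sqrt{Ks}$. Put $s_0:=C_0K/\eta^2$. Starting from $V$, we replace any set $W$ of size $s>s_0$ by $W_0\cup W_1$ and $W_0\cup W_2$. Every clique of $G_K$ stays inside some set. In particular this holds for all vertices and all edges of $H$ of size at most $K$.

For large $C_0$, both new sets have size at most $3s/4$. Their sizes sum to at most $s(1+C\sqrt{K/s})$. By induction, the final total size is at most $n$ times the largest product of these factors along a branch of the recursion. That product is at most
$$\exp\Big(C\sqrt{K/s_0}\,\sum_{i\ge0}(3/4)^{i/2}\Big)\le\exp\big(8C\eta/\sqrt{C_0}\big)\le1+\eta$$
for large $C_0$. The recursion has depth $O(\log n)$ and at most $2n$ leaves, so it is efficient. ∎

**Proof of Lemma 2.** Add all singleton edges to $H$. Let $L:=\lceil n/\delta\rceil$ and replace each vertex $v$ by $\lfloor Lx_v\rfloor+1$ clones. An edge with $x(e)\le K$ now has size at most $LK+n\le2LK$. This includes the singleton edges.

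Apply Lemma 1 with parameters $2LK$ and $\delta$. Let $V_j$ consist of the vertices all of whose clones lie in the $j$-th piece. Then every vertex and every edge with $x(e)\le K$ lies in some $V_j$. Moreover, $Lx(V_j)$ is at most the size of the $j$-th piece. This gives $x(V_j)\le2C_0K/\delta^2$ and
$$\sum_jx(V_j)\le(1+\delta)(\|x\|+n/L)\le(1+\delta)^2\|x\|.\qquad∎$$

**Proof of Lemma 3.** The VC-dimension of $H$ is less than $t$, because every support of a shattered set is complete.

Fix $i\ge0$ and put $\sigma:=2^i\lambda$, $h:=\sigma k$ and $\Delta:=\frac12k^{1/3}h^{2/3}$. Consider the edges with $h\le|e|<2h$. By Lemma 1 with $\eta=1$, they are contained in pieces of size $O(h)$ and total size at most $2n$.

Fix a piece. Among the edges under consideration that it contains, choose a maximal family of *representatives* whose pairwise symmetric differences have size more than $\Delta$. By [14] there are $O((h/\Delta)^t)=O(\sigma^{t/3})$ representatives.

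A bad edge in this size range deviates from its expectation by more than $2\Delta$. If it lies in the piece, it differs from some representative $f$ in at most $\Delta$ vertices. Since $|Y_v-\mathbb EY_v|\le1$ for all $v$, we get $|Y(f)-\mathbb EY(f)|>\Delta$.

The squared sizes of the intersections of $f$ with the blocks sum to at most $2kh$. By Hoeffding's inequality, such a deviation of $f$ has probability at most
$$2\exp\big(-\Delta^2/(kh)\big)=2\exp(-\sigma^{1/3}/4).$$

We count the whole piece whenever it contains a bad edge of this size range. Summing over all pieces and all $i$, the expected size of the union of the bad edges is at most
$$2n\sum_{i\ge0}O\big((2^i\lambda)^{t/3}\big)\exp\big(-(2^i\lambda)^{1/3}/4\big).$$
If $\lambda_0$ is large enough, this is at most $n/\lambda^2$ for all $\lambda\ge\lambda_0$. ∎

**Proof of Lemma 4.** We halve the lists $s$ times. Consider a round in which they have length $\ell\ge2m$. We pair up the entries of each list and keep one entry of each pair, using independent fair coins. Each original entry thus survives all rounds with probability $m/N$. The *value* of an edge $e$ is $\tilde y(e)$, where $\tilde y$ is the sum of the averages of the current lists.

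In this round, regard each occurrence of a vertex in an entry as a clone. The resulting hypergraph has $\ell\|\tilde y\|$ vertices, and $e$ has size $\ell\tilde y(e)$ in it. Let $Y$ indicate the surviving clones. The pairs of entries form independent blocks of size at most $2\rho K$.

We apply Lemma 3 with this block size and $\lambda_\ell:=\ell/(4\rho)$, which is at least $\lambda_0$ for large $C_1$. We add to $X$ every vertex that has a clone in a bad edge. Since $\mathbb E\|\tilde y\|=\|y\|$,
$$\mathbb E|X|\le\sum_{\ell=2m,4m,\dots}\frac{\ell\|y\|}{\lambda_\ell^2}\le\frac{16\rho^2}{m}\|y\|\le\gamma\|y\|.$$

Suppose that in this round $e$ has value at least $K/2$ and is not bad. It has at least $\ell K/2=\lambda_\ell\cdot2\rho K$ clones, and half of them survive in expectation. So its value changes by a factor within $1\pm2\lambda_\ell^{-1/3}$. For large $C_1$,
$$\sum_\ell2\lambda_\ell^{-1/3}\le10\,(m/2\rho)^{-1/3}\le\gamma/2.$$
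Hence any sequence of such rounds changes the value by a total factor within $1\pm\gamma$.

(a) By induction, the value stays at least $(1-\gamma)y(e)\ge K/2$ up to the start of the first round in which $e$ is bad. If there is no such round, we are done. Otherwise, $X$ receives all vertices of $e$ that are present in that round. Since $\tilde y_v\le1$ for all $v$, there are at least $(1-\gamma)y(e)$ of them.

(b) If $e$ is ever bad, then $y'(e\setminus X)=0$. Otherwise, consider the last round that starts with value below $K/2$. A round at most doubles the value, so this round ends below $K$, and the final value is at most $(1+\gamma)K$. If there is no such round, the final value is at most $(1+\gamma)y(e)$. ∎

**Proof of Lemma 5.** If $\|y\|<1$, take $R=\emptyset$. Otherwise let $m:=8C_1$ and let $N=2^sm$ be minimal with $N\ge n$. Round the entries of $2y$ up to multiples of $1/N$. This gives $\hat y\in[0,1]^V$ with $\|\hat y\|\le3\|y\|$.

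Each vertex $v$ forms its own group. Its list has $N\hat y_v$ entries $\{v\}$, and the other entries are empty. Apply Lemma 4 with $K=\rho=1$ and $\gamma=\frac12$. Let $R$ be the union of $X$ and all selected entries. Then $\mathbb E|R|\le(m+1)\|\hat y\|$. If $y(e)\ge1$, part (a) gives $|R\cap e|\ge\hat y(e)/2\ge y(e)$. ∎

**Proof of Lemma 6.** We restrict $H$ to $U:=\bigcup_aZ_a$. So $|U|\le m\|z\|$, and $|e|\le mz(e)$ for every edge. Put
$$\eta:=\gamma/m,\qquad T:=\lceil m^2\ln(m/\eta)\rceil,\qquad\lambda:=\max\{\lambda_0,\,(\gamma\eta)^{-3},\,T/\eta\}.$$
Define $K_1:=2$, $k_j:=C_0K_j(T/\eta)^2$ and $K_{j+1}:=\lambda k_j$. Let $K^*:=\lfloor K_{T+1}\rfloor+1$. Since $1/\gamma\le m$, we have $K^*\le2^{\mathrm{poly}(m)}$.

*Cells.* For each level $j=1,\dots,T$, apply Lemma 1 with parameters $K_j$ and $\eta/T$. Let $X_0$ be the set of vertices that lie in two pieces of the same level. Then $|X_0|\le\eta|U|$. We regard $X_0$ as fixed from now on.

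The *$j$-cells* are the components of $G_{K_j}-X_0$. They have three properties.

- A $j$-cell has at most $k_j$ vertices. Indeed, adjacent vertices share a piece of level $j$, and each vertex outside $X_0$ lies in only one such piece.
- For $j<T$, each $j$-cell lies in a $(j+1)$-cell, since $G_{K_j}\subseteq G_{K_{j+1}}$.
- If $|e|\le K_j$, then $e\setminus X_0$ is empty or lies in one $j$-cell.

*The process.* We maintain $m$ *slots*, where slot $a$ initially holds $Z_a\setminus X_0$. For each level $j$ we draw a pair $\{a_j,b_j\}$ of distinct slots, independently and uniformly. We then perform steps $j=T,T-1,\dots,1$. In step $j$, every $j$-cell $Q$ tosses an independent fair coin. On heads, the part of slot $b_j$ inside $Q$ is replaced by the part of slot $a_j$ inside $Q$. On tails, the roles are reversed.

Let $z^j$ be the average of the slots after step $j$, and let $z^{T+1}$ be the initial average. All these vectors vanish on $X_0$.

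Fix $j\in\{2,\dots,T+1\}$, and condition on all pairs and on the coins of steps $T,\dots,j$. Each remaining step preserves the average in expectation, so $\mathbb Ez^1=z^j$. Since the cells are nested, the restrictions of $z^1$ to the $(j-1)$-cells are independent.

*Exceptional vertices.* We define three more sets.

1. Let $X_1$ be the union of all edges $e$ such that, for some $j\in\{2,\dots,T+1\}$,
$$|e|>K_j\quad\text{and}\quad|z^1(e)-z^j(e)|>\gamma\eta|e|.\tag{2}$$
For fixed $j$, apply Lemma 3 under the conditioning above, with the $(j-1)$-cells and the singletons of $X_0$ as blocks. If $|e|>K_j=\lambda k_{j-1}$, then $k_{j-1}^{1/3}|e|^{2/3}\le\lambda^{-1/3}|e|\le\gamma\eta|e|$. So every edge satisfying (2) is bad. Hence $\mathbb E|X_1|\le T|U|/\lambda^2\le\eta|U|$.

2. Let $X_2:=\{v:0<z^1_v<1\}$. Fix $v$, let $g$ be the current number of slots containing $v$, and put $\phi:=g(m-g)$. Over the choice of the pair and the coin, a step changes $g$ with probability $\phi/\binom m2$. It then changes $g$ by $\pm1$ with equal probability, which lowers $\phi$ by 1 in expectation. So each step multiplies $\mathbb E\phi$ by $1-1/\binom m2$. Therefore $\Pr[v\in X_2]\le m^2\exp(-2T/m^2)\le\eta$, and $\mathbb E|X_2|\le\eta|U|$.

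3. Let $X_3$ be the set from Lemma 5 for the constant vector $\eta$ on $U$. Then $\mathbb E|X_3|=O(\eta|U|)$. Since $K_2\ge1/\eta$, every edge with $|e|>K_2$ has $|X_3\cap e|\ge\eta|e|$.

Put $X:=X_0\cup X_1\cup X_2\cup X_3$, so that $\mathbb E|X|=O(\gamma)\|z\|$. With $S:=\{v:z^1_v=1\}$, we output $S^+:=S\cup X$ and $S^-:=S\setminus X$. The bounds on the expected sizes follow from
$$\|z^1\|-|X_2|\le|S|\le\|z^1\|\quad\text{and}\quad\|z\|-|X_0|\le\mathbb E\|z^1\|\le\|z\|.$$

*The edges.* If $e\subseteq X_1$, then $S^+$ contains $e$ and $S^-$ avoids it, so (a) and (b) hold. Assume therefore that (2) holds for no $j$. By construction,
$$|S^+\cap e|\ge|X_0\cap e|+z^1(e)\quad\text{and}\quad|S^-\cap e|\le z^1(e).\tag{3}$$

*Case 1: $|e|>K_{T+1}$.* This case includes all edges with $z(e)\ge K^*$. We have
$$|z^1(e)-z^{T+1}(e)|\le\gamma\eta|e|\le\gamma^2z(e)\quad\text{and}\quad z^{T+1}(e)\le z(e)\le z^{T+1}(e)+|X_0\cap e|.$$
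With (3), this yields both inequalities in (b). These imply (a), since $z(e)$ is the average of the numbers $|Z_a\cap e|$.

*Case 2: $|e|\le K_{T+1}$.* Only (a) has to be shown. Let $j\ge1$ be minimal with $|e|\le K_{j+1}$. Write $\alpha:=\min_a|Z_a\cap e|$ and $\beta:=\max_a|Z_a\cap e|$.

In each of the steps $T,\dots,j+1$, all of $e\setminus X_0$ is governed by a single coin. So just before step $j$, every slot agrees on $e\setminus X_0$ with one of the sets $Z_a$. Step $j$ leaves $m-2$ slots unchanged. It replaces each of the other two by a subset of their union. Since $2/m\le\gamma$,
$$|X_0\cap e|+z^j(e)\ge(1-\gamma)\alpha\quad\text{and}\quad z^j(e)\le(1+\gamma)\beta.\tag{4}$$

If $j=1$, then (3) and (4) prove (a). Otherwise $|e|>K_j\ge K_2$, and so $|z^1(e)-z^j(e)|\le\gamma\eta|e|$.

For the upper bound, $|e|\le m\beta$ shows that this error is at most $\gamma\beta$, and (3) and (4) give the claim. For the lower bound, if $\eta|e|\le\alpha$, then the error is at most $\gamma\alpha$, and we conclude in the same way. If $\eta|e|>\alpha$, then $|S^+\cap e|\ge|X_3\cap e|>\alpha$. ∎

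**Proof of Lemma 7.** For each piece $V_j$ we look for a probability distribution on its configurations in which every $v\in V_j$ appears with probability at most $x_v/(1-\delta)$. This is trivial if $\emptyset$ is a configuration. Otherwise we solve the following pair of dual LPs, where $A$ ranges over the configurations of $V_j$:
$$\max\Big\{\sum_Aw_A:\ \sum_{A\ni v}w_A\le x_v\ \ \forall v\in V_j,\ w\ge0\Big\}=\min\Big\{\sum_{v\in V_j}u_vx_v:\ u(A)\ge1\ \ \forall A,\ u\ge0\Big\}.$$

Suppose the optimum is less than $1-\delta$, and let $u$ be an optimal extreme point. Its encoding length is polynomial in $n$, independently of $x$. Consider the following inequality in the variables $\xi$:
$$\sum_{v\in V_j}\Big(u_v+\frac1M\Big)\xi_v\ge1.$$
It is violated by $x$, since $x(V_j)/M\le\delta$. It holds for every integral solution $Z$, because either $Z\cap V_j$ is a configuration or $|Z\cap V_j|>M$. So we have found a cut.

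Otherwise, for every piece, we normalize $w$ to obtain the desired distribution. Let $\Lambda_j\ge1$ be the number of configurations of $V_j$. Let $N=2^sm$ be minimal with $N\ge\frac n\delta\sum_j\Lambda_j$. This number is polynomially bounded.

We form a list of $N$ configurations of $V_j$ that uses each $A$ at most $\lceil Nw_A\rceil$ times. Then we pad it. As long as some vertex $v$ with home $V_j$ occurs in fewer than $Nx_v$ entries, we add $v$ to a smallest entry not containing it. This establishes (ii), and the entries still meet the shallow demands.

At all times, each $v\in V_j$ occurs in at most $Nx_v/(1-\delta)+\Lambda_j$ entries. So the average size of an entry of this list is at most
$$\frac{x(V_j)}{1-\delta}+\frac{n\Lambda_j}{N}.\tag{5}$$
Summing over $j$ gives at most $\frac{(1+\delta)^2}{1-\delta}\|x\|+\delta$. Since $\|x\|\ge1$, this proves (iii).

Finally, (5) is at most $2k$. Whenever we add a vertex $v$, more than $\delta N$ entries do not contain it, because $x_v\le1-\delta$. The smallest of these has size at most $2k/\delta=2M$. So no entry grows beyond $2M+1\le3M$, which proves (i). ∎

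## B Omitted proofs from Section 3

**Proof of Lemma 8.** A configuration of $V_j$ is now a set $A\subseteq V_j$ with $|A|\le M$ that respects the capacities of all shallow edges contained in $V_j$. Singletons are configurations, and so are subsets of configurations. For each piece we solve
$$\min\Big\{\sum_Aw_A:\ \sum_{A\ni v}w_A\ge x_v\ \ \forall v\in V_j,\ w\ge0\Big\}=\max\Big\{\sum_{v\in V_j}u_vx_v:\ u(A)\le1\ \ \forall A,\ u\ge0\Big\}.$$

Suppose the optimum exceeds $1+\delta$, and let $u$ be an optimal extreme point. Since $x(V_j)/M\le\delta$, the vector $x$ violates
$$\sum_{v\in V_j}\Big(u_v-\frac1M\Big)\xi_v\le1.$$
Every packing $Z$ satisfies this inequality, because $Z\cap V_j$ splits into at most $1+|Z\cap V_j|/M$ configurations. So we have found a cut.

Otherwise, define $\Lambda_j$ and $N$ as in the proof of Lemma 7. The list of $V_j$ receives $\lfloor Nw_A/(1+\delta)\rfloor$ copies of each configuration $A$, and is filled up to length $N$ with empty sets. We delete occurrences of each vertex $v$ until at most $\lfloor Nx_v\rfloor$ remain in this list. At least $Nx_v/(1+\delta)-\Lambda_j$ occurrences are left.

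Finally, we delete from all lists the vertices that lie in more than one piece. Now (i) holds and $y\le x$. The vertices deleted in this last step have $x$-mass at most $\sum_jx(V_j)-\|x\|\le3\delta\|x\|$. Therefore
$$\|y\|\ge\frac{1-3\delta}{1+\delta}\|x\|-\frac nN\sum_j\Lambda_j\ge(1-O(\delta))\|x\|.\qquad∎$$

## C Omitted proofs from Section 4

**Proof of Lemma 9.** (a) We shift the halfspaces slightly, without changing incidences, so that no point lies on a boundary. In homogeneous coordinates, both hypergraphs then have the same form. There are vectors $a_v,b_e\in\mathbb R^4$ with $\langle a_v,b_e\rangle\ne0$ for all $v,e$, such that $v\in e$ if and only if $\langle a_v,b_e\rangle>0$. After a small perturbation, any four of the vectors $a_v$ are linearly independent. Let $U\subseteq V$. We may assume $|U|\ge7$.

Suppose first that $0\in\mathrm{conv}\{a_v:v\in U\}$. By Carathéodory's theorem, five of these vectors already contain 0 in their convex hull. Every edge contains one of the five corresponding vertices. Joining each of them to all other vertices of $U$ gives a support. It has a vertex cover of size five, and hence no $K_7$ minor.

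Otherwise the vectors generate a pointed cone. Let $a_o$ span an extreme ray. We choose linear coordinates in which $a_o=(0,0,1,0)$ and all other $a_v$, $v\in U$, have a positive last coordinate. After positive scaling, $a_v=(p_v,1)$ with $p_v\in\mathbb R^3$. An edge that avoids $o$ consists of the points $p_v$ below some non-vertical plane. It suffices to find a planar support on $U\setminus\{o\}$ for these lower halfspaces. Joining $o$ to all other vertices then gives a support of $U$ without a $K_6$ minor.

We start with the lower convex hull of the points. It is a triangulated surface that projects injectively to the plane. Its vertices in a lower halfspace induce a connected subgraph. Indeed, from each of them a monotone path of hull edges leads to the face that minimizes the defining linear function, and the graph of that face is connected.

We insert the other points one at a time, maintaining that all uninserted points lie on or above the surface. Take a triangle of the surface with uninserted points over it. Among these points, choose one point $p$ of minimum vertical distance to the triangle, and join $p$ to the three corners. The graph stays planar, and the choice of $p$ preserves the invariant.

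A lower halfspace containing $p$ contains the point of the triangle below $p$, and hence one of the corners. So the inserted points of each lower halfspace remain connected.

(b) Let $\emptyset\ne U\subseteq V$. Assign each vertex $w$ of $G$ to its nearest vertex $\pi(w)\in U$, breaking ties by a fixed order of $U$. The resulting classes are connected. Contracting them gives a minor of $G$ with vertex set $U$.

Let $u\in U$ satisfy $\mathrm{dist}(c,u)\le r$, and let $w$ lie on a shortest path from $c$ to $u$. Then
$$\mathrm{dist}(c,\pi(w))\le\mathrm{dist}(c,w)+\mathrm{dist}(w,u)\le r.$$
So the image of this path connects $u$ to $\pi(c)$ within the ball. Hence the minor is a support of $U$. ∎
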